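\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb Z_{\geq0}}
\newcommand{\E}{\mathcal E}
\title{A Short Proof of Square-Period Rigidity\\for Unsupported Cyclotomic Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The mask of an integer tile can vanish at a mixed order without vanishing at any prime-power component of that order. For primes $p<q<r$, Tan and Zhang showed that a tile of $\ZZ_{(pqr)^2}$ with unsupported divisor $\Phi_{pqr}$ exists exactly when $r\in\langle p,q\rangle$, and that all elements of such a tile are congruent modulo $r$. We give a short self-contained proof of their main theorem. The tile meets every product of complete residue systems exactly once. Together with the cube rule, this forces its reduction modulo $pqr$ to lie in a plane or to consist of three concurrent lines. One count excludes the three lines, and another gives the semigroup condition in the plane.
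\end{abstract}

\section{Introduction and main results}
The Coven--Meyerowitz conditions produce zeros of a mask polynomial at mixed orders from its zeros at prime-power orders. An unsupported divisor is a mixed-order zero with no such origin. Tan and Zhang \cite{TZ} determined when a divisor of order $pqr$ can be unsupported at period $(pqr)^2$. The purpose of this paper is to give a simpler proof of their theorem.

The mask of a set $A\subset\ZZ_M$ is $A(X)=\sum_{a\in A}X^a$, with exponents in $\{0,\ldots,M-1\}$. Let $S_A$ be the set of prime powers $s>1$ for which the cyclotomic polynomial $\Phi_s$ divides $A(X)$. Coven and Meyerowitz \cite{CM} introduced the conditions
\begin{align*}
 \mathrm{(T1)}\quad &|A|=\prod_{s\in S_A}\Phi_s(1),\\
 \mathrm{(T2)}\quad &\Phi_{s_1\cdots s_j}\mid A\quad\text{for all pairwise coprime }s_1,\ldots,s_j\in S_A.
\end{align*}
Kiss, \L aba, Marshall and Somlai \cite{KLMS} call a divisor $\Phi_s\mid A$, $s>1$, \emph{unsupported} if $p\mid|A|$ and $p^\alpha\notin S_A$ for each prime power $p^\alpha\parallel s$. For sets satisfying (T1) and (T2), they found examples with four primes and excluded periods with two. The first three-prime examples are in \cite{TZ}.

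For distinct primes $p,q,r$, put $N=pqr$, $M=N^2$, and
\[
 \E(p,q,r)=\{A\subset\ZZ_M:|A|=N,\ \Phi_{d^2}\mid A\ (1<d\mid N),\ \Phi_N\mid A\}.
\]
This family is closed under translation and does not depend on the order of the primes. We say that $A$ is \emph{confined modulo $s$} if all its elements are congruent modulo $s$, and we write $\langle p,q\rangle=\{\alpha p+\beta q:\alpha,\beta\in\NN\}$.

\begin{theorem}[{Tan--Zhang \cite[Theorem 1.1]{TZ}}]\label{thm:main}
For primes $p<q<r$, the family $\E(p,q,r)$ is nonempty if and only if $r\in\langle p,q\rangle$, and all of its members are confined modulo $r$.
\end{theorem}

Our proof uses only Fourier inversion on a finite abelian group, the irreducibility of $\Phi_s$, and elementary inequalities. As in \cite{TZ}, a theorem of \L aba and Londner turns Theorem~\ref{thm:main} into the following statement about tilings. Their theorem is used only for this corollary.

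\begin{corollary}[{Tiling form \cite[Corollary 1.2]{TZ}}]\label{cor:tiling}
Let $p<q<r$ be primes. Tilings $A\oplus B=\ZZ_M$ with $\Phi_N$ unsupported for $A$ exist if and only if $r\in\langle p,q\rangle$. Any such tiling has $|A|=|B|=N$, $S_A=\{p^2,q^2,r^2\}$ and $S_B=\{p,q,r\}$; both sets satisfy \textup{(T1)} and \textup{(T2)}, and $A$ is confined modulo $r$.
\end{corollary}

The only earlier proof of Theorem~\ref{thm:main} that we know is the original one. It parametrizes the sets with the seven square-order zeros by three digit functions, classifies the unconfined ones by a three-cylinder decomposition, and then imposes $\Phi_N\mid A$. The resulting integer system is excluded separately for $p=2$, $p=3$ and $p\ge5$ \cite[Sections 3--5]{TZ}. We impose $\Phi_N\mid A$ at the outset and determine only the shape of $A$ modulo $N$. This removes both the parametrization and the decomposition. The Cauchy--Schwarz inequality then reduces the arithmetic to one estimate for all triples of primes.

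We keep several ideas of \cite{TZ}. The relations \eqref{eq:mass} and \eqref{eq:lower} below occur in \cite[Sections 4--5]{TZ}, as do bounds of the form \eqref{eq:capacity} and a congruence modulo $3$. Our sets $P$ and $Q$ correspond to the two terms in the proof of their three-rectangle inequality. In the confined case, the use of layers and of a least multiplicity comes from \cite[Theorem 6.1]{TZ}; we shorten the deduction to one summation. The example in Proposition~\ref{prop:example} is the one that opens the proof of \cite[Theorem 6.5]{TZ}.

The other tools are older. Lemma~\ref{lem:fourier}(i) is an instance of the usual Fourier criterion for tiling, and (ii) is Keller's condition \cite{Keller} in the integer form given by Bruce and \L aba \cite{BL}. Part (iv) is the cube rule; see \cite[Proposition 3.5]{KMSV}. It is a standard means of finding full lines in sets with missing differences \cite{KMSV2,LLodd}, and sets with no difference coprime to $pqr$ were already studied by Granville, \L aba and Wang \cite{GLW}. Lemma~\ref{lem:alternative} is an argument of this kind. The recombination of coordinates in Lemma~\ref{lem:counts} resembles the treatment of the W-type distribution by Wolfe, Spekkens and Fritz \cite{WSF}.

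\subsection{Outline of the proof}
Section~\ref{sec:prelim} translates the cyclotomic zeros into four counting statements. In Section~\ref{sec:alternative}, two of them show that the image of $A$ in $\ZZ_p\times\ZZ_q\times\ZZ_r$ lies in a plane or consists of three concurrent lines. In the latter case, the cube rule prescribes how many points of $A$ lie over the common point of the lines, and Section~\ref{sec:exclusion} exhibits more than that many. Thus $A$ is confined modulo one of the primes. Section~\ref{sec:criterion} shows that this prime lies in the semigroup generated by the other two, so it is the largest, and gives the converse example.

\section{Fourier and tiling preliminaries}\label{sec:prelim}
The primes $p,q,r$ are not assumed to be ordered unless we say so. Identify $\ZZ_M$ with $\ZZ_{p^2}\times\ZZ_{q^2}\times\ZZ_{r^2}$. The reduction of $a=(a_1,a_2,a_3)$ to $\ZZ_p\times\ZZ_q\times\ZZ_r$ is written $\bar a=(\bar a_1,\bar a_2,\bar a_3)$. For $A\subset\ZZ_M$, put
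\[
 \bar A=\{\bar a:a\in A\},\qquad \nu(x)=\#\{a\in A:\bar a=x\}.
\]
A \emph{box} is a set $B_1\times B_2\times B_3\subset\ZZ_M$ in which $B_1,B_2,B_3$ are arbitrary complete residue systems modulo $p,q,r$, respectively. Thus
\begin{equation}\label{eq:box}
 \bar a_i=\bar b_i\ \Longrightarrow\ a_i=b_i
 \qquad\text{whenever $a$ and $b$ lie in a common box.}
\end{equation}

A character of $\ZZ_M$ has the form $\chi(a)=\chi_1(a_1)\chi_2(a_2)\chi_3(a_3)$, and we write $\chi(A)=\sum_{a\in A}\chi(a)$. For $s\mid M$, we have $\Phi_s\mid A$ if and only if $\chi(A)=0$ for all $\chi$ of order $s$.

\begin{lemma}[Counting form of the zeros]\label{lem:fourier}
Let $A\in\E(p,q,r)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every box contains exactly one point of $A$.
\item For distinct $a,b\in A$, there is an index $i$ with $a_i\ne b_i$ and $\bar a_i=\bar b_i$.
\item For $s\in\{p,q,r\}$, the number of points of $A$ in any residue class modulo $s$ is divisible by $s$.
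\item For all $x,y\in\ZZ_p\times\ZZ_q\times\ZZ_r$,
\begin{equation}\label{eq:cube}
\begin{split}
 &\nu(x)+\nu(x_1,y_2,y_3)+\nu(y_1,x_2,y_3)+\nu(y_1,y_2,x_3)\\
 &\qquad=\nu(y)+\nu(y_1,x_2,x_3)+\nu(x_1,y_2,x_3)+\nu(x_1,x_2,y_3).
\end{split}
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For a box $B$, the sum $\chi(B)=\prod_i\chi_i(B_i)$ vanishes if some $\chi_i$ has prime order. Every other nontrivial $\chi$ has order $d^2$ with $1<d\mid N$, so that $\chi(A)=0$. Hence
\[
 |A\cap B|=\frac1M\sum_\chi\chi(A)\overline{\chi(B)}=\frac{|A||B|}{M}=1.
\]

(ii) Otherwise each set $\{a_i,b_i\}$ extends to a complete residue system, and some box contains both $a$ and $b$.

(iii) Take $s=p$. The Fourier coefficients of the function $t\mapsto\#\{a\in A:a_1=t\}$ on $\ZZ_{p^2}$ vanish at the characters of order $p^2$. The function is therefore constant on each class modulo $p$, and such a class has $p$ elements.

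(iv) The Fourier coefficients of $\nu$ vanish at the characters of order $N$. Thus $\nu$ is a sum of functions each of which is independent of some coordinate, and every such function satisfies \eqref{eq:cube}.
\end{proof}

\begin{proof}[Deduction of Corollary~\ref{cor:tiling} from Theorem~\ref{thm:main}]
For any nonempty set $C$, evaluation at $1$ shows that $\prod_{s\in S_C}\Phi_s(1)$ divides $|C|$; here $\Phi_s(1)$ is the prime dividing $s$. Hence every $A\in\E(p,q,r)$ has $S_A=\{p^2,q^2,r^2\}$ and unsupported $\Phi_N$. If $B$ is a box, so is every $x-B$, and Lemma~\ref{lem:fourier}(i) gives $A\oplus B=\ZZ_M$.

Conversely, let $A\oplus B=\ZZ_M$ with $\Phi_N$ unsupported for $A$. Each $\Phi_s$ with $1<s\mid M$ divides $A$ or $B$, so $p,q,r\in S_B$. Thus $N$ divides both $|A|$ and $|B|$, which forces $|A|=|B|=N$, then $S_B=\{p,q,r\}$, and then $S_A=\{p^2,q^2,r^2\}$. This gives (T1). \L aba and Londner proved that both sets satisfy (T2) in every tiling $A\oplus B=\ZZ_{(pqr)^2}$ with $|A|=|B|=pqr$ \cite{LLodd,LLeven}. Therefore $A\in\E(p,q,r)$, and Theorem~\ref{thm:main} applies.
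\end{proof}

\section{The plane-or-tripod alternative}\label{sec:alternative}
In $\ZZ_p\times\ZZ_q\times\ZZ_r$, a \emph{plane} is obtained by fixing one coordinate, and a \emph{line of direction $i$} by fixing the two coordinates other than the $i$th. A \emph{tripod} is the union of the three lines through one point, called its center. The set $A$ is confined modulo one of $p,q,r$ exactly when $\bar A$ lies in a plane.

\begin{lemma}[Two coordinates]\label{lem:pairs}
If any two members of a set of ordered pairs agree in some coordinate, then one coordinate is constant on the set.
\end{lemma}
\begin{proof}
If the first coordinate is not constant, the set contains pairs $(u,v)$ and $(u',v)$ with $u\ne u'$. Any member differs from one of these in the first coordinate, so its second coordinate is $v$.
\end{proof}

\begin{lemma}[Plane or tripod]\label{lem:alternative}
If $A\in\E(p,q,r)$, then $\bar A$ lies in a plane or is a tripod.
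\end{lemma}
\begin{proof}
By Lemma~\ref{lem:fourier}(ii), any two points of $\bar A$ agree in some coordinate.

We claim that $\bar A$ is a union of lines. Suppose that no line through $x\in\bar A$ is contained in $\bar A$. Choose $y_1,y_2,y_3$ so that $(y_1,x_2,x_3)$, $(x_1,y_2,x_3)$ and $(x_1,x_2,y_3)$ lie outside $\bar A$. Then $y$ differs from $x$ in every coordinate, so $y\notin\bar A$ too. The right side of \eqref{eq:cube} is zero and the left side is positive, a contradiction.

Consider the lines contained in $\bar A$. If they all have the same direction, say $1$, then $\bar A=\ZZ_p\times C$. Any two pairs in $C$ extend to points of $\bar A$ with different first coordinates, so they agree in some coordinate. By Lemma~\ref{lem:pairs}, $\bar A$ lies in a plane.

Suppose that two directions occur, say $1$ and $2$. On a line of direction $1$ and a line of direction $2$ we can choose points that differ in each of the first two coordinates, so the two lines have the same third coordinate. Hence all lines of directions $1$ and $2$ lie in one plane $x_3=c_3$. If direction $3$ does not occur, this plane contains $\bar A$. If it does, the other two pairs of directions give planes $x_1=c_1$ and $x_2=c_2$ in the same way. Every line then passes through $(c_1,c_2,c_3)$, and $\bar A$ is a tripod.
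\end{proof}

\section{Excluding the tripod}\label{sec:exclusion}
We count the points of $A$ over the center of a tripod in two ways. The cube rule gives their exact number, and boxes give a lower bound. Write $\varphi(N)=(p-1)(q-1)(r-1)$.

\begin{lemma}[Points over the center]\label{lem:counts}
If $A\in\E(p,q,r)$ and $\bar A$ is a tripod, then some positive integers $n,m,k$ satisfy
\begin{align}
 p^2n+q^2m+r^2k&=N,\label{eq:mass}\\
 (pn+qm+rk)^2&\ge4\varphi(N)\,nmk.\label{eq:lower}
\end{align}
\end{lemma}
\begin{proof}
Translate the center to $0$. Then $A$ is the disjoint union of
\[
 A_0=\{a\in A:\bar a=0\}\qquad\text{and}\qquad A_i=\{a\in A:\bar a_i\ne0\}\quad(i=1,2,3).
\]
For nonzero $y_1,y_2,y_3$, equation \eqref{eq:cube} with $x=0$ reads
\[
 |A_0|=\nu(y_1,0,0)+\nu(0,y_2,0)+\nu(0,0,y_3).
\]
Varying one $y_i$ at a time shows that each term on the right is constant. These terms count all the points of $A$ in a class modulo $p$, $q$ and $r$, respectively. By Lemma~\ref{lem:fourier}(iii), they equal $pn$, $qm$ and $rk$ for positive integers $n,m,k$. Thus
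\[
 |A_0|=pn+qm+rk,\quad |A_1|=(p-1)pn,\quad |A_2|=(q-1)qm,\quad |A_3|=(r-1)rk,
\]
and adding gives \eqref{eq:mass}.

Let $U_i,V_i,W_i$ be the sets of first, second and third coordinates of the points of $A_i$. By Lemma~\ref{lem:fourier}(ii), points of $A$ with the same last two coordinates have first coordinates congruent modulo $p$, so there are at most $p$ of them. Hence $|A_1|\le p|V_1||W_1|$. With the symmetric bounds, this gives
\begin{equation}\label{eq:capacity}
 |V_1||W_1|\ge(p-1)n,\qquad |U_2||W_2|\ge(q-1)m,\qquad |U_3||V_3|\ge(r-1)k.
\end{equation}
For $a\in A_2$ and $b\in A_3$, the index in Lemma~\ref{lem:fourier}(ii) can only be $1$, so $a_1\ne b_1$. By symmetry,
\begin{equation}\label{eq:disjoint}
 U_2\cap U_3=V_1\cap V_3=W_1\cap W_2=\varnothing.
\end{equation}

We claim that $A_0$ contains the two disjoint sets
\[
 P=U_2\times V_3\times W_1,\qquad Q=U_3\times V_1\times W_2.
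\]
Let $t\in P\cup Q$, so that $\bar t=0$. Take a box containing $t$, and let $a$ be the point of $A$ in that box. If $a\in A_1$, then \eqref{eq:box} gives $t_2=a_2\in V_1$ and $t_3=a_3\in W_1$. By \eqref{eq:disjoint}, the first is impossible for $t\in P$ and the second for $t\in Q$. Likewise, $a\in A_2$ would give $(t_1,t_3)\in U_2\times W_2$, and $a\in A_3$ would give $(t_1,t_2)\in U_3\times V_3$; both contradict \eqref{eq:disjoint}. So $a\in A_0$, and $t=a$ by \eqref{eq:box}. This proves the claim.

Now \eqref{eq:capacity} gives $|A_0|^2\ge(|P|+|Q|)^2\ge4|P||Q|\ge4\varphi(N)\,nmk$, which is \eqref{eq:lower}.
\end{proof}

\begin{theorem}[Confinement at some prime]\label{thm:confinement}
If $A\in\E(p,q,r)$, then $\bar A$ lies in a plane.
\end{theorem}
\begin{proof}
Otherwise Lemmas~\ref{lem:alternative} and \ref{lem:counts} give \eqref{eq:mass} and \eqref{eq:lower}. Order the primes so that $p<q<r$, and put $T=n+m+k$. By \eqref{eq:mass}, $pqr>q^2+r^2>2qr$. So all three primes are odd, and then \eqref{eq:mass} shows that $T$ is odd. Also $T\ne3$, because $p^2+q^2+r^2$ is divisible by $3$ exactly when $pqr$ is not. Hence $T\ge5$.

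Since $uv\ge u+v-1$ for $u,v\ge1$, we have $nmk\ge T-2\ge\frac35T$. Moreover, $\varphi(N)/N\ge\frac23\cdot\frac45\cdot\frac67=\frac{16}{35}$. The Cauchy--Schwarz inequality now gives
\[
 NT=(p^2n+q^2m+r^2k)(n+m+k)\ge(pn+qm+rk)^2\ge4\varphi(N)\,nmk\ge\frac{192}{175}\,NT,
\]
a contradiction.
\end{proof}

\section{The semigroup criterion}\label{sec:criterion}
When $A$ is confined modulo $r$, we obtain the analogue of \eqref{eq:mass} with $k=0$. That equation is the semigroup condition.

\begin{proposition}[Necessity]\label{prop:necessity}
Let $p,q,r$ be distinct primes in any order. If some $A\in\E(p,q,r)$ is confined modulo $r$, then $r\in\langle p,q\rangle$.
\end{proposition}
\begin{proof}
Write $\nu(u,v)$ for $\nu(u,v,0)$. Translate $A$ so that $\bar a_3=0$ on $A$ and $\nu(0,0)$ is the least of the numbers $\nu(u,v)$.

We first show that $\nu(0,0)\in\langle p,q\rangle$. Partition $A$ into layers according to the value of $a_3\in\ZZ_{r^2}$. By Lemmas~\ref{lem:fourier}(ii) and \ref{lem:pairs}, either $\bar a_1$ or $\bar a_2$ is constant on each layer $L$. Suppose that $\bar a_2$ is constant. Given $a\in L$, take a box containing $a$, and replace $a_1$ by $a_1+p$ in its first factor. The new box contains a point $b\ne a$ of $A$. This point is not in the old box, so $b_1=a_1+p$. The other two factors are unchanged. Hence $\bar b_3=\bar a_3$ gives $b_3=a_3$, so that $b\in L$, and then $\bar b_2=\bar a_2$ gives $b_2=a_2$. Thus $L$ is invariant under translation by $(p,0,0)$, and it contributes a multiple of $p$ to $\nu(0,0)$. If $\bar a_1$ is constant, $L$ contributes a multiple of $q$ in the same way. Therefore $\nu(0,0)=\alpha p+\beta q$ with $\alpha,\beta\in\NN$.

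Equation \eqref{eq:cube} with $x=0$ and $y=(u,v,1)$ now becomes
\[
 \nu(u,v)=\bigl(\nu(0,v)-\alpha p\bigr)+\bigl(\nu(u,0)-\beta q\bigr).
\]
Summing over $u\in\ZZ_p$ and $v\in\ZZ_q$ gives
\[
 pqr=p\sum_{v}\bigl(\nu(0,v)-\alpha p\bigr)+q\sum_{u}\bigl(\nu(u,0)-\beta q\bigr).
\]
Both sums are nonnegative, by the minimality of $\nu(0,0)$. By Lemma~\ref{lem:fourier}(iii), the first is divisible by $p$ and the second by $q$. Hence $pqr=p^2n+q^2m$ with $n,m\in\NN$. It follows that $q\mid n$ and $p\mid m$, so $r=(n/q)p+(m/p)q\in\langle p,q\rangle$.
\end{proof}

\begin{proposition}[Sufficiency]\label{prop:example}
If $r\in\langle p,q\rangle$, then $\E(p,q,r)$ is nonempty.
\end{proposition}
\begin{proof}
Let $r=\alpha p+\beta q$ with $\alpha,\beta\in\NN$. Form a list of $r$ pairs $(x_w,y_w)$, $0\le w<r$, by running $\alpha$ times through $(0,0),\ldots,(p-1,0)$ and $\beta$ times through $(0,0),\ldots,(0,q-1)$. The set
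\[
 A=\{(x_w+pu,\ y_w+qv,\ rw):0\le u<p,\ 0\le v<q,\ 0\le w<r\}
\]
has $N$ elements. Let $\chi$ have order $d^2$, where $1<d\mid N$. In $\chi(A)$, the sum over $u$ vanishes if $p\mid d$, the sum over $v$ vanishes if $q\mid d$, and the sum over $w$ vanishes if $d=r$. If $\chi$ has order $N$, then
\[
 \chi(A)=pq\Bigl(\alpha\sum_{x=0}^{p-1}\chi_1(x)+\beta\sum_{y=0}^{q-1}\chi_2(y)\Bigr)=0.
\]
Hence $A\in\E(p,q,r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p<q<r$ and $A\in\E(p,q,r)$. By Theorem~\ref{thm:confinement}, $A$ is confined modulo one of the three primes. By Proposition~\ref{prop:necessity}, that prime is a nonnegative integer combination of the other two. It is a multiple of neither, so it exceeds both. Thus $A$ is confined modulo $r$, and $r\in\langle p,q\rangle$. Proposition~\ref{prop:example} gives the converse.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL}
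B.~Bruce and I.~\L aba, \emph{Keller properties for integer tilings}, arXiv:2404.12518.

\bibitem{CM}
E.~M.~Coven and A.~Meyerowitz, \emph{Tiling the integers with translates of one finite set}, J. Algebra \textbf{212} (1999), 161--174.

\bibitem{GLW}
A.~Granville, I.~\L aba and Y.~Wang, \emph{A characterization of finite sets that tile the integers}, arXiv:math/0109127.

\bibitem{Keller}
O.-H.~Keller, \emph{\"Uber die l\"uckenlose Erf\"ullung des Raumes mit W\"urfeln}, J. Reine Angew. Math. \textbf{163} (1930), 231--248.

\bibitem{KLMS}
G.~Kiss, I.~\L aba, C.~Marshall and G.~Somlai, \emph{Lower bounds for mask polynomials with many cyclotomic divisors}, preprint, \url{https://personal.math.ubc.ca/~ilaba/preprints/lowerbound.pdf}.

\bibitem{KMSV}
G.~Kiss, R.~D.~Malikiosis, G.~Somlai and M.~Vizer, \emph{On the discrete Fuglede and Pompeiu problems}, Anal. PDE \textbf{13} (2020), 765--788.

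\bibitem{KMSV2}
G.~Kiss, R.~D.~Malikiosis, G.~Somlai and M.~Vizer, \emph{Fuglede's conjecture holds for cyclic groups of order $pqrs$}, arXiv:2011.09578.

\bibitem{LLodd}
I.~\L aba and I.~Londner, \emph{The Coven--Meyerowitz tiling conditions for 3 odd prime factors}, Invent. Math. \textbf{232} (2023), 365--470; arXiv:2106.14044.

\bibitem{LLeven}
I.~\L aba and I.~Londner, \emph{The Coven--Meyerowitz tiling conditions for 3 prime factors: the even case}, arXiv:2207.11809.

\bibitem{TZ}
H.~Tan and Y.~Zhang, \emph{Unsupported cyclotomic divisors in three-prime integer tilings}, arXiv:2609.06677.

\bibitem{WSF}
E.~Wolfe, R.~W.~Spekkens and T.~Fritz, \emph{The inflation technique for causal inference with latent variables}, J. Causal Inference \textbf{7} (2019); arXiv:1609.00672.
\end{thebibliography}

\end{document}
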